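\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\zz}{\mathcal Z}
\newcommand{\cc}{\mathcal C}
\newcommand{\oo}{\mathcal O}
\newcommand{\sol}{\mathcal S}
\newcommand{\tes}{\mathcal T}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{\textbf{Divergent Spin Foam Sums and\\ Topological Invariance}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Ponzano-Regge model (3d Euclidean gravity without
cosmological constant) defines a topological invariant of every closed
oriented 3-manifold, however singular its space of flat connections. With
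a smooth cutoff on the spins, the leading coefficient of the state sum is
the value, on a test function determined by the cutoff, of a non-zero
distribution on the space of classical solutions. This distribution does
not depend on the cellular decomposition. The result extends to BF-theory
in any dimension, for any unimodular Lie group and on arbitrary finite
CW-decompositions. At regular flat connections the invariant reduces to
Reidemeister torsion. We compute it for the Hantzsche-Wendt manifold,
where the torsion formula fails, and find that it is concentrated on the
flat metrics, with weight $|\Vol|^{-1/2}e^{\pm i\pi/4}$.
\end{abstract}

\section*{Introduction}

The first state sum for a 3-manifold was written down by Ponzano and Regge
in 1968 \cite{PR}. It is built from the representations of $SU(2)$ and
usually diverges. Turaev and Viro obtained a finite invariant by passing
to a quantum group at a root of unity \cite{TV}, and Barrett and Westbury
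extended their construction to spherical categories \cite{BW}. Girelli,
Oeckl and Perez then formulated these models on general cellular
decompositions \cite{GOP}. Their main theorem is the invariance of
\[
\tau^{-n^{(0)}}\zz,\qquad \tau=\sum_j(\dim j)^2,
\]
where $\zz$ is the state sum, $n^{(0)}$ is the number of vertices and $j$
runs over the irreducible representations. Cellular moves were later
placed in a piecewise-linear setting in all dimensions by Kirillov
\cite{Kir}. For a Lie group of positive dimension $\tau$ is infinite, and
the invariance theorem is only formal. This is the case of the original
model and of its 4d analogue \cite{Oog}.

In the continuum the partition function is expected to be an integral of
torsion over the classical solutions \cite{Sch,Wit}, and this has guided
the work on Lie groups. Freidel and Louapre removed the divergences
attached to vertices by gauge fixing \cite{FL1} and established invariance
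when the remaining expression is regular \cite{FL2}. Mulase and Penkava
studied the same question for group presentations, under a similar
hypothesis \cite{MP}. Barrett and Naish-Guzman obtained the Reidemeister
torsion when a second twisted cohomology group vanishes \cite{BNG}. The
most general results known to us are due to Bonzom and Smerlak, who
computed the degree of divergence and the dominant part \cite{BS1,BS2} and
gauge fixed the model in any dimension \cite{BS3}. They assume that the
singular points of the space of flat connections can be neglected. They
also give a 2-complex for which this is false, and leave the singular case
open.

In this article we remove all such hypotheses. For a cellular decomposition
$L$ of a manifold $M$ and a smooth cutoff $W$ at scale $\Lambda$ we prove
that
\[
\zz_\Lambda(L,W)=\Lambda^{\omega+(n_3-n_4+\cdots)\dim G}\,
(\log\Lambda)^m\,\bigl(\Gamma_M(\overline W)+o(1)\bigr).
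\]
Here $n_k$ counts the $k$-cells, and $\overline W$ is the restriction of
$W$ to the classical solutions, integrated along the gauge orbits. The
exponents $\omega,m$ and the non-zero functional $\Gamma_M$ are independent
of $L$. In 3d the invariant is a distribution on the space of flat
$G\ltimes\g^*$-connections, and it yields finite spin sums whose
renormalized limits are independent of the triangulation.

That an integral of this kind grows like a power times a power of the
logarithm is a standard consequence of resolution of singularities
\cite{Ati,Wat}. Our contribution concerns the coefficient. We obtain it
from a limiting joint distribution of the connection and its rescaled
curvature. This distribution obeys exact versions of the identities of
\cite{GOP}, so we never need to describe the singularities. The argument
requires neither a piecewise-linear structure nor compactness of the
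group. In particular it supplies, in the first order form of the model,
the version with volume factors for groups such as $SL(2,\mathbb C)$ that
was anticipated in \cite{GOP}.

Section~\ref{sec:bf} sets up the partition function with a cutoff, and
Section~\ref{sec:lim} removes the cutoff on a fixed complex. In
Section~\ref{sec:inv} we prove invariance, first in any dimension and then
in the sharper form available in 3d. Section~\ref{sec:ev} evaluates the
invariant in a regular and in a singular situation. Some remarks on the
scope of the result close the article.

\section{Cutoffs for BF-theory}
\label{sec:bf}

We begin by defining the regularized partition function and relating it to
the sum over representations. We then describe the classical solutions and
collect two identities.

\subsection{The partition function}

Let $G$ be a unimodular Lie group of dimension $d$, with Lie algebra $\g$,
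and put $V=\g^*$. We fix a Haar measure $dg$, of mass one if $G$ is
compact. Let $dX$ be the Lebesgue measure on $\g$ that agrees with $dg$ at
the unit, and let $dB$ be the dual measure on $V$, so that
$\int dB\,e^{i\langle B,X\rangle}=\delta(X)$. Both are invariant under $G$.
If $G$ is finite, $V$ is a point of mass $|G|=\tau$.

Let $L$ be a finite connected CW-complex with a base vertex and fundamental
group $\pi$. It plays the role of the dual complex $\mathcal K^*$ of
\cite{GOP}, so that in 3d $n_3=n^{(0)}$. We write
\[
N=d\,n_2,\qquad s(L)=n_3-n_4+n_5-\cdots .
\]
For each face (2-cell) $f$ choose a closed edge path $r_f$ homotopic in the
1-skeleton to its attaching map. A \emph{connection} is an element
$A=(g_e)\in G^{n_1}$, and $A(p)$ denotes its holonomy along an edge path
$p$. It is \emph{flat} if $A(r_f)=1$ for all $f$. On an open neighbourhood
$\oo$ of the flat connections, the \emph{curvature}
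\[
F(A)=\bigl(\log A(r_f)\bigr)_f\in\g^{n_2}
\]
is real analytic and vanishes exactly when $A$ is flat. A flat connection
has a holonomy representation $\rho\in R:=\Hom(\pi,G)$.

Throughout we fix a non-empty open set $U\subset R$ with compact closure.
For compact $G$ the main case is $U=R$, and smaller sets give access to
flat connections that do not dominate the whole sum. Call a compact subset
of $\oo$ \emph{admissible} if the flat connections in it have holonomy in
$U$. A \emph{cutoff} is a continuous map $A\mapsto W(A,\cdot)$ from
$G^{n_1}$ to the Schwartz functions on $V^{n_2}$, with admissible support.
The partition function is
\begin{equation}\label{Z}
\zz_\Lambda(L,W)=\int dA\int dB\;W(A,B/\Lambda)\,e^{i\langle B,F(A)\rangle}
=\Lambda^N\int dA\;\check W\bigl(A,\Lambda F(A)\bigr),
\end{equation}
where $\check W(A,X)=\int dB\,W(A,B)e^{i\langle B,X\rangle}$. Two cutoffs
that agree near the flat connections give the same result up to
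$O(\Lambda^{-\infty})$. We may therefore shrink the support of $W$ towards
the flat connections whenever convenient.

For compact connected $G$ the state sum of \cite{GOP} is of this form. Let
$\cc=(j_f)$ be a labelling of the faces by irreducible representations, and
put
\[
\dim\cc=\prod_f\dim j_f,\qquad
\zz_\cc=\int dA\prod_f\chi_{j_f}\bigl(A(r_f)\bigr).
\]
Let $\ell(j)\in V$ be the highest weight of $j$ plus the Weyl vector, and
$\ell(\cc)=(\ell(j_f))_f$. For $SU(2)$ the norm of $\ell(j)$ is
proportional to the Ponzano-Regge length $j+\frac12$.

\begin{lem}\label{lem:spin}
Let $G$ be compact and connected, $U=R$, and $w$ a $G^{n_2}$-invariant
Schwartz function on $V^{n_2}$. There is a cutoff $W$ with $W(A,B)=w(B)$
for all flat $A$ such that
\begin{equation}\label{spin}
\sum_\cc w\bigl(\ell(\cc)/\Lambda\bigr)\,\dim\cc\;\zz_\cc
=\zz_\Lambda(L,W)+O(\Lambda^{-\infty}).
\end{equation}
\end{lem}

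\begin{proof}
We use the wrapping construction of \cite{DW} for the group $G^{n_2}$. Near
the unit its Haar measure is $J(X)^2dX$ with $J(0)=1$. The character
formula \cite{Orb} states that $J(X)\chi_\cc(\exp X)/\dim\cc$ is the mean
of $e^{i\langle B,X\rangle}$ over the coadjoint orbit of $\ell(\cc)$.

Let $\theta$ be an invariant bump function supported in a small ball and
equal to one near $0$. Put $u_\Lambda(X)=\Lambda^N\check w(\Lambda X)$, and
define a smooth class function $k$, supported near the unit, by
$k(\exp X)=\theta(X)u_\Lambda(X)/J(X)$. Then
\[
\int k\,\overline{\chi_\cc}
=\dim\cc\int dX\,\theta\,u_\Lambda\,e^{-i\langle\ell(\cc),X\rangle}
=\dim\cc\,\bigl(w(\ell(\cc)/\Lambda)-E_\Lambda(\ell(\cc))\bigr),
\]
where $E_\Lambda$ is the Fourier transform of $(1-\theta)u_\Lambda$. Every
Schwartz seminorm of $E_\Lambda$ is $O(\Lambda^{-\infty})$, and $\dim\cc$
grows polynomially. Hence $k$ differs from
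$\sum_\cc w(\ell(\cc)/\Lambda)\dim\cc\,\chi_\cc$ by $O(\Lambda^{-\infty})$,
uniformly. Evaluating on the face holonomies and integrating over $A$ gives
(\ref{spin}) with $W(A,B)=(\theta/J)(F(A))\,w(B)$.
\end{proof}

The heat kernel regularization of \cite{BS1} corresponds to a Gaussian $w$,
up to a factor tending to one.

\subsection{Classical solutions}

A flat connection $A$ with holonomy $\rho$ defines a twisted cellular
cochain complex $(\g^{n_k},\delta^k)$ and the dual chain complex
$(V^{n_k},\partial_k)$. We denote their (co)homology by $H^k(\rho)$ and
$H_k(\rho)$. The map $\delta^1$ is the derivative of $F$ along the
variations $g_e\mapsto\exp(\xi_e)g_e$. So the stationary points of
$\langle B,F(A)\rangle$ are given by $F(A)=0$ and $\partial_2B=0$.

We divide by the shifts of $B$ in $\im\partial_3$, and by the group
$G^{n_0-1}$ of gauge transformations that are trivial at the base vertex.
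What remains is the \emph{space of classical solutions}
\[
\sol=\{(\rho,b):\rho\in R,\ b\in H_2(\rho)\},
\]
which is a homotopy invariant.

To integrate along the shifts we need a measure on $\im\partial_3$. For
each $\rho$ and each $k\ge3$ choose a Lebesgue measure on $H_k(\rho)$,
taking the unit mass if this space is zero. No regularity in $\rho$ is
required. This choice is made once and is transported by homotopy
equivalences. Descending from the top dimension, the exact sequences
\[
0\to\im\partial_{k+1}\to\ker\partial_k\to H_k(\rho)\to0,\qquad
0\to\ker\partial_k\to V^{n_k}\to\im\partial_k\to0
\]
determine a Lebesgue measure on each $\im\partial_k$ with $k\geq 3$. This
is the resolvent prescription of \cite{Sch,BS3}. The \emph{gauge average}
of a cutoff is the function on $\sol$ given by
\begin{equation}\label{av}
\overline W(\rho,b)=\int_{G^{n_0-1}}dh\int_{\im\partial_3}dB'\;
W\bigl(h\cdot A,\,h\cdot(B+B')\bigr),
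\end{equation}
where $(A,B)$ is any representative of $(\rho,b)$. We write $\tes(L)$ for
the space of all gauge averages and call its elements \emph{test
functions}.

A different choice of $r_f$ changes the $f$-components of $F$ and $B$ by a
parallel transport. By unimodularity this change of variables affects
neither (\ref{Z}) nor (\ref{av}).

\subsection{Elementary identities}

\subsubsection{Gauge fixing}

Let $T$ be a maximal tree in $L$. Every connection is uniquely of the form
$h\cdot A_0$ with $A_0$ trivial on $T$, and $dA=dh\,dA_0$. We regard $A_0$
as a connection on the one-vertex complex $L/T$ and put
$W_T(A_0,B)=\int dh\,W(h\cdot A_0,h\cdot B)$. Gauge covariance of $F$ gives
\begin{equation}\label{gf}
\zz_\Lambda(L,W)=\zz_\Lambda(L/T,W_T)+O(\Lambda^{-\infty}),\qquad
\overline{W_T}=\overline W.
\end{equation}
Every cutoff on $L/T$ arises in this way near the flat connections, as one
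sees by multiplying it with a bump function of $h$ of integral one.

\subsubsection{Stokes identity}

Suppose $L$ has one vertex, so that the $r_f$ are words in the edges and
$R\subset G^{n_1}$. A 2-chain $c$ of the universal cover is a finite sum
$\sum\pm u\cdot f$, where the $u$ are words. We fix such an expression and
put $c_AX=\sum\pm\Ad_{A(u)}X_f$ for $X\in\g^{n_2}$.

\begin{lem}\label{lem:stokes}
Let $r$ be a word whose lift to the universal cover is a closed path
representing the 1-cycle $\partial c$. For $A$ in a compact set and $F(A)$
small,
\[
\log A(r)=c_AF(A)+O(|F(A)|^2).
\]
\end{lem}

\begin{proof}
Let $\mathcal N$ be the normal closure of the $r_f$ in the free group. The
1-skeleton of the universal cover has first homology
$\mathcal N/[\mathcal N,\mathcal N]$. Hence $r$ equals
$\prod u\,r_f^{\pm1}u^{-1}$ times a product of commutators of elements of
$\mathcal N$. Each fixed element of $\mathcal N$ has holonomy within
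$O(|F|)$ of the unit, so the commutators contribute $O(|F|^2)$. The
Baker-Campbell-Hausdorff formula gives the claim.
\end{proof}

\section{Removal of the cutoff}
\label{sec:lim}

In this section the complex is fixed. By (\ref{gf}) we may assume that it
has one vertex, which we do until Proposition~\ref{pro:gamma}. We show that
the pair $(A,\Lambda F(A))$ has a limiting distribution and determine its
symmetries.

We use resolution of singularities in the following form (\cite{Hir}, and
\cite[Theorem~1.10]{BM}). Let $F$ be an analytic map from a real analytic
manifold to $\R^N$ that vanishes identically on no component. Over a
neighbourhood of any compact set there is a proper analytic map $\sigma$
from another manifold, which is an isomorphism outside closed null sets and
has the following property. Each point upstairs is the centre of
coordinates $y$ in which
\begin{equation}\label{mono}
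F(\sigma(y))=y^a\,u(y),\qquad |\det D\sigma(y)|=|y^\kappa|\,v(y),
\end{equation}
with multi-indices $a,\kappa$ and nowhere vanishing analytic maps $u,v$.

\begin{pro}\label{pro:mu}
There are a rational number $\lambda\ge0$, an integer $m\ge0$ and a
non-zero positive Radon measure $\mu$ on $U\times\g^{n_2}$ such that
\begin{equation}\label{mu}
\lim_{\Lambda\to\infty}\frac{\Lambda^\lambda}{(\log\Lambda)^m}
\int dA\;\Phi\bigl(A,\Lambda F(A)\bigr)=\int\Phi\,d\mu
\end{equation}
for every continuous $\Phi(A,X)$ that has admissible support in $A$ and is
uniformly of rapid decrease in $X$. All such $\Phi$ are $\mu$-integrable.
\end{pro}

\begin{proof}
On a component of $\oo$ where $F\equiv0$ the integral does not depend on
$\Lambda$. To points of such components we assign the pair
$(\lambda,m)=(0,0)$. On the other components we resolve $F$ near the closure
of $U$. To a point of $\sigma^{-1}(U)$, with coordinates (\ref{mono})
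centred there, we assign
\[
\lambda=\min_{a_i>0}\frac{\kappa_i+1}{a_i},\qquad m=|I|-1,
\]
where $I$ is the set of indices attaining the minimum. By compactness only
finitely many pairs occur. We will show that (\ref{mu}) holds for the
dominant pair, the one with the smallest $\lambda$ and then the largest $m$.

Cover the preimage of the flat connections in the support of $\Phi$ by
finitely many charts centred in $\sigma^{-1}(U)$, and take a partition of
unity. Outside these charts $|F|$ is bounded below on the support, and the
contribution is $O(\Lambda^{-\infty})$. Each orthant of a chart contributes
\[
\mathcal I(\Lambda)=\int_{[0,1]^n}dy\;y^\kappa\,\Psi(y,\Lambda y^a),\qquad
\Psi(y,t)=\psi(y)\,\Phi\bigl(\sigma(y),t\,u(y)\bigr).
\]
Here the continuous function $\psi\ge0$ contains the partition of unity and
the densities, and signs have been absorbed into $u$.

Let $(\lambda,m)$ be the pair of this chart and let $z$ denote the
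coordinates outside $I$. Substitute $y_i=e^{-s_i/a_i}$ for $i\in I$, and use
$t=\Lambda z^ae^{-\sum s_i}$ as a variable. With $l=\log(\Lambda z^a/t)$ we
get
\[
\mathcal I(\Lambda)=\frac{\Lambda^{-\lambda}}{m!\prod_Ia_i}
\int dz\,z^{\kappa-\lambda a}\int_0^{\Lambda z^a}dt\;t^{\lambda-1}\,l^m\,
\langle\Psi\rangle,
\]
where $\langle\Psi\rangle$ is the mean of $\Psi$ over the simplex
$s_i\ge0$, $\sum s_i=l$.

Fix $z$ and $t$ and let $\Lambda\to\infty$. Then $l/\log\Lambda\to1$. The
fraction of the simplex on which some $s_i$ is below a given bound tends to
zero, so $\langle\Psi\rangle\to\Psi(0,z,t)$. Moreover
$l/\log\Lambda\le1+|\log t|$ for $\Lambda\ge e$, all exponents in
$z^{\kappa-\lambda a}$ exceed $-1$, and $\Psi$ decreases rapidly in $t$.
Dominated convergence gives
\begin{equation}\label{chart}
\frac{\Lambda^\lambda}{(\log\Lambda)^m}\,\mathcal I(\Lambda)\longrightarrow
\frac1{m!\prod_Ia_i}\int dz\,z^{\kappa-\lambda a}
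\int_0^\infty dt\;t^{\lambda-1}\,\Psi(0,z,t).
\end{equation}

Only charts with the dominant pair survive in (\ref{mu}). For these,
(\ref{chart}) is the integral of $\Phi$ against a positive measure carried
by flat connections. As the limit does not depend on the charts, the
measures obtained for different admissible supports fit together to a Radon
measure $\mu$. Finally, let $\Phi$ be a Gaussian in $X$ times a bump
function at the image of a dominant point. Then the limit is positive, so
$\mu\neq0$.
\end{proof}

Compactly supported $\Phi$ suffice to determine $\lambda$, $m$ and $\mu$.
By (\ref{mu}), the part of an admissible set where $|F|\le C/\Lambda$ has
measure $O(\Lambda^{-\lambda}(\log\Lambda)^m)$. Together with uniform
continuity this gives a rule that we use repeatedly:
\begin{itemize}
\item[$(*)$] If $\Phi$ has compact support, changing its arguments by a
uniform $o(1)$ does not change the limit (\ref{mu}).
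\end{itemize}

\begin{pro}\label{pro:sym}
The measure $\mu$ has the following properties:
\begin{itemize}
\item[(a)] It is invariant under $(\rho,X)\mapsto(\rho,X+\delta^1\xi)$ for
every $\xi\in\g^{n_1}$.
\item[(b)] Almost everywhere, $c_\rho X=0$ for all 2-cycles $c$ of the
universal cover. In particular $\delta^2X=0$.
\end{itemize}
\end{pro}

\begin{proof}
Let $\Phi$ have compact support. The substitution
$g_e\mapsto\exp(\xi_e/\Lambda)g_e$ preserves $dA$. It changes $A$ by
$O(1/\Lambda)$, and it changes $\Lambda F(A)$ by the derivative of $F$ at
$A$ in the direction $\xi$, up to $O(1/\Lambda)$. So (a) follows from $(*)$.

If $c$ is a cycle, Lemma~\ref{lem:stokes} with the empty word gives
$c_AF=O(|F|^2)$. Thus $c_A(\Lambda F)=O(1/\Lambda)$ wherever
$\Phi(A,\Lambda F)\ne0$, and $\int\Phi\,|c_\rho X|\,d\mu=0$. There are only
countably many cycles, and the boundaries of the 3-cells are among them.
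This proves (b).
\end{proof}

We now return to complexes with any number of vertices.

\begin{pro}\label{pro:gamma}
There are a unique rational number $\omega$, integer $m\ge0$ and non-zero
linear functional $\Gamma_L$ on $\tes(L)$ such that, for all cutoffs $W$,
\begin{equation}\label{gamma}
\lim_{\Lambda\to\infty}
\frac{\zz_\Lambda(L,W)}{\Lambda^{\omega+d\,s(L)}(\log\Lambda)^m}
=\Gamma_L(\overline W).
\end{equation}
If $\varphi(\rho,\cdot)$ has a strictly positive Fourier transform for
every $\rho\in U$, then $\Gamma_L(\varphi)>0$.
\end{pro}

\begin{proof}
Contract a maximal tree. By (\ref{Z}) and (\ref{mu}), with
$\omega=N-\lambda-d\,s(L)$, the limit is $\int\check W\,d\mu$. This is not
zero for all $W$, which also gives uniqueness. We must show that it depends
only on $\overline W$.

Disintegrate $\mu=\int d\nu(\rho)\,\mu_\rho$ over $U$. Apply
Proposition~\ref{pro:sym} to a countable dense set of $\xi$. For almost all
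$\rho$ it shows that $\mu_\rho$ is carried by $\ker\delta^2$ and is
invariant under translation by $\im\delta^1$. Hence $\mu_\rho$ is the
product of a Lebesgue measure on $\im\delta^1$ and a positive measure
$\nu_\rho$ on $H^2(\rho)$.

The annihilator of $\im\delta^1$ is $\ker\partial_2$, and $\ker\delta^2$
annihilates $\im\partial_3$. For $X\in\ker\delta^2$, Fourier inversion
therefore gives, up to positive normalizations,
\[
\int_{\im\delta^1}dX'\,\check W(\rho,X+X')
=\int_{\ker\partial_2}dB\;W(\rho,B)\,e^{i\langle B,X\rangle}
=\int_{H_2(\rho)}db\;\overline W(\rho,b)\,e^{i\langle b,X\rangle}.
\]
Absorbing the normalizations into $\nu_\rho$, we obtain
\begin{equation}\label{rep}
\int\check W\,d\mu=\int_Ud\nu(\rho)\int_{H^2(\rho)}d\nu_\rho(X)
\int_{H_2(\rho)}db\;\overline W(\rho,b)\,e^{i\langle b,X\rangle}.
\end{equation}
Both remaining claims can be read off from this formula.
\end{proof}

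\section{Proof of topological invariance}
\label{sec:inv}

We now compare different complexes. We first treat manifolds of any
dimension. We then specialize to 3d, where the test functions have a simple
description and the result can be stated for spin sums.

\subsection{Arbitrary dimension}

We use Whitehead's moves \cite{Coh}. An \emph{elementary expansion}
$L\subset L'$ adds a $k$-cell and a $(k+1)$-cell. One half of the boundary
sphere of the $(k+1)$-cell is the new $k$-cell, and the other half is
attached to the $k$-skeleton of $L$. The inverse move is an elementary
collapse. A homotopy equivalence is \emph{simple} if it is homotopic to a
composition of such moves. For $k=0,1,2$ the expansions correspond to the
gauge fixing identity, the summation identity and the factor $\tau$ of
\cite{GOP}. At regular connections the first two were used in
\cite{MP,BNG,BS1}.

\begin{lem}\label{lem:move}
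Let $L'$ be an elementary expansion of $L$, and identify their spaces of
classical solutions by the inclusion. Then $\tes(L')=\tes(L)$ and
$\Gamma_{L'}=\Gamma_L$, and the exponents $\omega,m$ agree.
\end{lem}

\begin{proof}
If $k=0$, extend a maximal tree $T$ of $L$ by the new edge to a tree $T'$.
Then $L'/T'=L/T$, and (\ref{gf}) proves the claim. In the other cases we
contract a maximal tree of $L$ and so assume that there is one vertex.
Primes refer to $L'$ or to the new face.

\emph{The case $k=1$.} The new edge $y$ occurs only in the new face, whose
word we may take to be $yu^{-1}$ with $u$ a word in the old edges.
Substitute $g_y=\exp(X'/\Lambda)A(u)$. The rescaled curvature of the new
face is then $X'$, and $dg_y=\Lambda^{-d}(1+o(1))\,dX'$ for bounded $X'$.
By $(*)$,
\[
\lambda'=\lambda+d,\qquad m'=m,\qquad \mu'=\mu\otimes dX'.
\]
As $N'=N+d$ and $s(L')=s(L)$, the exponent $\omega$ is unchanged. Given a
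cutoff $W'$ on $L'$, put
\[
W(A,B)=W'\bigl(A,A(u);B,0\bigr).
\]
Integration over $X'$ shows that $\int\check W'd\mu'=\int\check Wd\mu$. A
2-cycle of $L'$ vanishes on the new face, and the higher cells are those of
$L$, so $\overline{W'}=\overline W$. Every $W$ arises in this way: multiply
it by bump functions of $g_yA(u)^{-1}$ and of $B'$.

\emph{The case $k=2$.} The new 3-cell has boundary $f'-c$, where $f'$ is
the new face and $c$ is a 2-chain of the universal cover of $L$ with
$\partial c=\partial f'$. By Lemma~\ref{lem:stokes} the curvature of $f'$
is $c_AF+O(|F|^2)$. By $(*)$ we have $\lambda'=\lambda$ and $m'=m$, and
$\mu'$ is the image of $\mu$ under
\[
(\rho,X)\longmapsto(\rho;X,c_\rho X).
\]
As $N'=N+d$ and $s(L')=s(L)+1$, the exponent $\omega$ is again unchanged.
Given $W'$, put
\[
W(A,B)=\int dB'\;W'\bigl(A;B-c_A^tB',B'\bigr),
\]
where $c_A^t$ is the transpose. Then $\check W(A,X)=\check W'(A;X,c_AX)$,
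and so $\int\check W'd\mu'=\int\check Wd\mu$. The space $\im\partial_3'$ is
the direct sum of $\im\partial_3$ and $\{(-c_\rho^tB',B')\}$, with the
product measure. Hence $\overline{W'}=\overline W$. Every $W$ arises, from
$W'(A;B,B')=W(A,B+c_A^tB')\,\theta(B')$ with a bump function $\theta$ of
integral one.

\emph{The case $k\ge3$.} The 2-skeleton and $s(L)$ do not change, so
neither does the left side of (\ref{gamma}). After a unitriangular change
of basis, the chain complex of $L'$ is the direct sum of that of $L$ and
the identity map $V\to V$ in degrees $k+1$ and $k$. Thus $\im\partial_3$
and its measure are unchanged, and so is the gauge average.
\end{proof}

\begin{pro}\label{pro:simple}
A base point preserving simple homotopy equivalence $L\to L'$ identifies
the exponents, test functions and functionals of $L$ and $L'$.
\end{pro}

\begin{proof}
We may assume that the map is cellular. Its reduced mapping cylinder
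collapses onto $L'$. Since the map is simple, the cylinder is also obtained
from $L$ by expansions and collapses that leave $L$ untouched
\cite[\S5]{Coh}. None of these moves removes the base vertex, and
Lemma~\ref{lem:move} applies to each.
\end{proof}

Let $M$ be a compact connected manifold with a base point $o$. For each
finite CW-decomposition $L$ of $M$ choose a path from $o$ to the base
vertex. This identifies the classical solutions of $L$ with those of $M$.
Given two decompositions, deform the identity of $M$ into a cellular map,
moving one base vertex to the other along the chosen paths. This map is
simple, because every homeomorphism of finite CW-complexes is a simple
homotopy equivalence \cite{Ch1}. Propositions~\ref{pro:gamma} and
\ref{pro:simple} now give our main result.

\begin{thm}\label{thm:main}
Let $G$ be a unimodular Lie group of dimension $d$, let $M$ be a compact
connected manifold that has a finite CW-decomposition, and let
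$U\subset\Hom(\pi_1M,G)$ be non-empty, open and relatively compact. There
are a rational number $\omega$, an integer $m\ge0$, a space $\tes(M)$ of
functions on the classical solutions and a non-zero linear functional
$\Gamma_M$ on $\tes(M)$ with the following property. For every finite
CW-decomposition $L$ of $M$ we have $\tes(L)=\tes(M)$, and for every cutoff
$W$
\[
\lim_{\Lambda\to\infty}
\frac{\zz_\Lambda(L,W)}{\Lambda^{\omega+d(n_3-n_4+\cdots)}(\log\Lambda)^m}
=\Gamma_M(\overline W).
\]
For compact connected $G$ and $U=R$ the same holds for the state sum
(\ref{spin}).
\end{thm}

\subsection{The 3-dimensional case}

Let $M$ be closed, oriented and of dimension three. The gauge average is in
general discontinuous at reducible connections, where the rank of
$\partial_3$ drops. We can avoid this by not integrating over the shifts at
one 3-cell, just as we did not integrate over the gauge transformations at
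the base vertex.

Suppose that $o$ lies in an open 3-cell of $L$, and let $L^\circ$ be the
complex with this cell removed. It has the same partition function as $L$,
and it is a deformation retract of $M\setminus\{o\}$. Poincar\'e-Lefschetz
duality gives
\[
H_k(L^\circ;V_\rho)\cong H^{3-k}(M,o;V_\rho).
\]
This vanishes for $k\ge3$, so no choice of measures is needed. For $k=2$ it
is the space of maps $b:\pi\to V$ with
\begin{equation}\label{cocycle}
b(\gamma\gamma')=b(\gamma)+\rho(\gamma)\,b(\gamma').
\end{equation}
The classical solutions of $L^\circ$ thus form the space
$\Hom(\pi,G\ltimes V)$. For $G=SU(2)$ these are the holonomies of the
solutions of 3d Euclidean gravity \cite{Wit}. We write $W^\circ$ for the
gauge average taken in $L^\circ$. Its integral over shifts runs over
$V^{n_3-1}$, on which $\partial_3$ is injective.

\begin{lem}\label{lem:punct}
For two such decompositions, the homotopy equivalence
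$L^\circ\simeq M\setminus\{o\}\simeq L'^\circ$ is simple.
\end{lem}

\begin{proof}
We use Chapman's theorem that a surjection of finite CW-complexes whose
point inverses have trivial shape, for instance are contractible, is a
simple homotopy equivalence \cite{Ch2}.

Let $D$ be a ball around $o$ that is round in coordinates on the 3-cell of
$L$. The compact 3-manifold $M_D=M\setminus\operatorname{int}D$ can be
triangulated \cite{Moi}. It is the mapping cylinder of the attaching map of
that cell. The point inverses of the retraction $M_D\to L^\circ$ are points
or cones, so the retraction is simple. The same holds for a ball $D'$ and
$L'^\circ$.

Choose a smaller round ball $D''$ around $o$ inside both. By the annulus
theorem in dimension three, $M_{D''}$ is obtained from $M_D$, and also from
$M_{D'}$, by attaching a collar. Both inclusions are therefore simple, and
the claim follows by composition.
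\end{proof}

Together with Propositions~\ref{pro:gamma} and \ref{pro:simple}, the lemma
yields the 3d form of the invariant.

\begin{thm}\label{thm:3d}
Let $M$ be a closed connected oriented 3-manifold. There is a non-zero
linear functional $\Gamma^\circ_M$, on a space of test functions on
$\Hom(\pi_1M,G\ltimes\g^*)$, such that
\[
\lim_{\Lambda\to\infty}
\frac{\zz_\Lambda(L,W)}{\Lambda^{\omega+d\,n_3}(\log\Lambda)^m}
=\Gamma_M^\circ(W^\circ)
\]
for all $L$ as above and all cutoffs $W$. The functional and its domain
depend on $M$, $G$ and $U$, but not on $L$.
\end{thm}

If $L$ has one vertex and one 3-cell, $W^\circ$ is just the restriction of
$W$ to the solutions. In this sense $\Gamma^\circ_M$ is a distribution,
tempered in $b$. For finite $G$ and $W=1$ we have $\omega=m=0$ and
$W^\circ=\tau^{n_3-1}$. Theorem~\ref{thm:3d} then says that
$\tau^{-n_3}\zz$ is invariant, which is the theorem of \cite{GOP} for these
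groups.

The result can also be phrased with finite spin sums alone. Let $G$ be
compact and connected, with $U=R$ and an invariant Euclidean norm on $V$.
Fix generators $\gamma_1,\dots,\gamma_r$ of $\pi$, and a smooth
$G^r$-invariant function $w$ on $V^r$ that vanishes unless all $|B_i|\le1$.

Let $K$ be a triangulation of $M$ with vertex $o$, and $T$ a maximal tree
in $K$. Each oriented edge $e\notin T$ defines an element
$\gamma_e\in\pi$. Suppose that the $\gamma_i$ are represented by distinct
edges $e_i$. Such pairs $(K,T)$ always exist, since the $\gamma_i$ can be
realized by an embedded bouquet of circles. Let $\theta$ be an invariant
bump function on $V$ that equals one on a ball whose radius is at least the
word length of every $\gamma_e$ in the $\gamma_i$. The faces of the dual
complex correspond to the edges of $K$, and we put
\[
S_\Lambda=\sum_\cc
w\Bigl(\frac{\ell(j_{e_1})}\Lambda,\dots,\frac{\ell(j_{e_r})}\Lambda\Bigr)
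\prod_{e\notin T\cup\{e_1,\dots,e_r\}}
\theta\Bigl(\frac{\ell(j_e)}\Lambda\Bigr)\;\dim\cc\;\zz_\cc ,
\]
where $\cc$ runs over the labellings that are trivial on $T$.

\begin{cor}\label{cor:spin}
The limit of $\Lambda^{-\omega-d}(\log\Lambda)^{-m}S_\Lambda$ exists and is
independent of $K$, $T$ and $\theta$. It is the value of $\Gamma^\circ_M$
on the function $w(b(\gamma_1),\dots,b(\gamma_r))$. It is positive if $w$
has a strictly positive Fourier transform.
\end{cor}

\begin{proof}
Giving a face the trivial label amounts to deleting it. Deleting the faces
dual to $T$ fuses the 3-cells of the dual complex into one. So $S_\Lambda$
is a state sum (\ref{spin}) on a decomposition with $n_3=1$.

Its 2-cycles are the 1-cocycles $B$ of $K$ that vanish on $T$, and $B_e$
equals $b(\gamma_e)$ up to a parallel transport, which the weights do not
see. If all $|b(\gamma_i)|\le1$, then by (\ref{cocycle}) $|b(\gamma_e)|$ is
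at most the word length of $\gamma_e$. All factors $\theta$ then equal one.
Hence $W^\circ=w(b(\gamma_1),\dots,b(\gamma_r))$, and Lemma~\ref{lem:spin}
and Theorem~\ref{thm:3d} apply.

The map $b\mapsto(b(\gamma_i))_i$ is injective, and restriction to a
subspace preserves strict positivity of the Fourier transform. The last
claim therefore follows from Proposition~\ref{pro:gamma}.
\end{proof}

\section{Evaluation of the invariant}
\label{sec:ev}

In this section we recover the known formula at regular connections. We
then compute the invariant of a 3-manifold for which that formula fails.

\subsection{The regular case}

Let $L$ have one vertex. Suppose that $U$ is a submanifold of $G^{n_1}$ of
constant dimension, with tangent spaces $\ker\delta^1$. Then $\delta^1$
identifies the normal bundle of $U$ with $\im\delta^1$. Rescaling the
normal directions by $\Lambda$ shows that
$\lambda=\operatorname{rank}\delta^1$ and $m=0$, and that $\mu$ is the
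measure induced by $dA$ on the bundle $\im\delta^1$.

Each $\nu_\rho$ is thus a point mass at the origin. By (\ref{rep}),
$\Gamma_M$ is integration over $\sol$ against the density that the twisted
complex induces from the measures on its terms. This density is the
Reidemeister torsion, as in \cite{Wit,BNG,BS1,BS3}. The new contributions
arise when $\nu_\rho$ is not concentrated at the origin.

\subsection{The Hantzsche-Wendt manifold}

Let $G=SU(2)$, viewed as the unit quaternions, and $U=R$. The
Hantzsche-Wendt manifold is the flat manifold $M=\R^3/\pi$ with
\[
\pi=\langle\alpha,\beta\mid r_1=\alpha\beta^2\alpha^{-1}\beta^2,\
r_2=\beta\alpha^2\beta^{-1}\alpha^2\rangle .
\]
The generators act by screw motions, whose linear parts are half turns
about the first two coordinate axes. These lift to the representation
$\rho_0(\alpha)=\mathbf i$, $\rho_0(\beta)=\mathbf j$. Under $\rho_0$, the
algebra $\g\cong V$ splits into three inequivalent sign representations
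$\R\mathbf i$, $\R\mathbf j$, $\R\mathbf k$. Passing to the covering torus
shows that $H_2(\rho_0)\cong H^1(M;V_{\rho_0})$ consists of the classes of
the constant coframes
\[
b=b_1\,\mathbf i\,dy^1+b_2\,\mathbf j\,dy^2+b_3\,\mathbf k\,dy^3 .
\]
When the signed volume $\Vol(b)\propto b_1b_2b_3$ is non-zero, such a
coframe defines a flat metric on $M$.

\begin{pro}\label{pro:hw}
For this manifold $\omega=3/2$ and $m=0$. There are a constant $C>0$ and a
sign $\epsilon$, fixed by the orientation conventions, such that
\begin{equation}\label{hw}
\Gamma_M(\varphi)=C\int_{SU(2)}dg\int_{\R^3}db\;
\frac{e^{\frac{i\pi}4\epsilon\sgn\Vol(b)}}{\sqrt{|\Vol(b)|}}\;
\varphi\bigl(g\cdot(\rho_0,b)\bigr).
\end{equation}
\end{pro}

\begin{proof}
We first explain why we may compute with the given presentation. The cases
$k=1,2$ in the proof of Lemma~\ref{lem:move} determine how $\mu$ changes
when one adds a generator with its defining relation, or a redundant
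relator. The new 3-cell plays no part in that computation. By Tietze's
theorem these operations connect any two finite presentations of $\pi$.
They preserve $m$ and $d\,n_1-\lambda$. A Heegaard decomposition of $M$ has
$n_0=n_3=1$ and $n_1=n_2$, so $\omega=d\,n_1-\lambda-d$.

By Proposition~\ref{pro:sym}(b), $\nu_\rho$ is carried by the classes that
vanish on spherical cycles. These form $H^2(\pi;\g_\rho)$, which is
$H^2(M;\g_\rho)$ as $M$ is aspherical. On this space the two operations
preserve the measure, up to a positive factor from the normalization of
Lebesgue measures. That factor can be taken to be conjugation invariant.

Write the holonomies as $\alpha=x_1+p$ and $\beta=x_2+q$, with $p,q$ pure
quaternions, and put $x_3=\langle p,q\rangle$. These three numbers
determine the pair up to conjugation. We use the representative with $p$ a
positive multiple of $\mathbf i$, and with $q$ in the
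$(\mathbf i,\mathbf j)$-plane with positive $\mathbf j$-component. The Haar
measure is $\frac2{\pi^2}\,dx\,dg$ on the region
$x_3^2<(1-x_1^2)(1-x_2^2)$, where $g$ is the conjugating element. From
$\beta^2=2x_2\beta-1$ and $\alpha q+q\alpha=2(x_1q-x_3)$, and their mirror
images, we find
\begin{equation}\label{rel}
r_1-1=4x_2(x_1q-x_3)\,\alpha^{-1}\beta^2,\qquad
r_2-1=4x_1(x_2p-x_3)\,\beta^{-1}\alpha^2 .
\end{equation}
Consequently
\[
|r_1-1|^2+|r_2-1|^2
=16\bigl(x_1^2x_2^2(2-x_1^2-x_2^2)+x_3^2(x_1^2+x_2^2)\bigr).
\]

Let $\Phi$ have compact support. Where $x_1^2+x_2^2\ge\frac32$, the
condition $F=O(1/\Lambda)$ forces $1-x_1^2$, $1-x_2^2$ and $x_3$ to be
$O(\Lambda^{-2})$. This region contributes $O(\Lambda^{-6})$. Elsewhere the
last expression is at least $8(x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2)$.

Put $x=\Lambda^{-1/2}\xi$. The integrand is then supported in a fixed set
on which the three products $\xi_a\xi_b$ with $a\ne b$ are bounded. This
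set has finite volume: if $|\xi_1|$ is the largest coordinate, the other
two are $O(\min(|\xi_1|,|\xi_1|^{-1}))$. For fixed $\xi$ the representative
tends to $\rho_0$, and by (\ref{rel}) its rescaled curvature tends to
\[
Q(\xi)=4\bigl(-\xi_2\xi_3\,\mathbf i-\xi_1\xi_2\,\mathbf k,\;
-\xi_3\xi_1\,\mathbf j+\xi_1\xi_2\,\mathbf k\bigr).
\]
Dominated convergence gives $\lambda=3/2$ and $m=0$, hence $\omega=3/2$. It
also shows that $\mu$ is the image of $\frac2{\pi^2}\,dg\,d\xi$ under
$(g,\xi)\mapsto g\cdot(\rho_0,Q(\xi))$.

By (\ref{rel}), $\delta^1=0$ at $\rho_0$. The values of $Q$ span a
3-dimensional space, with one line for each sign representation. By
Proposition~\ref{pro:sym}(b) this space lies in $H^2(M;\g_{\rho_0})$, so
the two are equal. Therefore
\[
\langle b,Q(\xi)\rangle
=c_1b_1\,\xi_2\xi_3+c_2b_2\,\xi_3\xi_1+c_3b_3\,\xi_1\xi_2
\]
with non-zero constants $c_a$. The Hessian $S$ of this quadratic form in
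$\xi$ has trace zero and determinant $2\prod_ac_ab_a$. Its signature is
thus $-\sgn\det S$, and Fresnel's formula gives
\[
\lim_{\varepsilon\to0^+}\int d\xi\;
e^{i\langle b,Q(\xi)\rangle-\varepsilon|\xi|^2}
=(2\pi)^{3/2}\,|\det S|^{-1/2}\,e^{-\frac{i\pi}4\sgn\det S}.
\]
For every $\varepsilon>0$ the modulus of the integral is at most
$(2\pi)^{3/2}|\det S|^{-1/2}$, which is integrable against Schwartz
functions of $b$. So we may insert the factor $e^{-\varepsilon|\xi|^2}$ in
(\ref{rep}), exchange the integrations over $\xi$ and $b$, and pass to the
limit. This gives (\ref{hw}).
\end{proof}

The irreducible flat connections of $M$ form three arcs, namely the
$x$-axes, which cross at $\rho_0$. The regular formula would give
$\omega=1$, with a density that grows like $x_a^{-2}$ at the crossing and
is not integrable. The actual leading term is carried entirely by the
singular point.

\section*{Concluding Remarks}

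We close by discussing what the result does and does not provide.

The invariant is a distribution and in general cannot be replaced by a
number that is independent of the cutoff. Take a decomposition of a closed
oriented 3-manifold with $n_3=1$. Replacing $W(A,B)$ by $W(A,B/t)$ amounts
to replacing $\Lambda$ by $t\Lambda$, so that
\[
\Gamma^\circ_M\bigl(\varphi(\rho,b/t)\bigr)
=t^{\omega+d}\,\Gamma^\circ_M(\varphi).
\]
Some dependence on the cutoff is thus unavoidable whenever $\omega+d\ne0$.
Theorem~\ref{thm:3d} shows that it enters only through the values of the
cutoff on the classical solutions. For $M=S^3$ the space of solutions is a
point, and the gauge fixed state sum of any triangulation, with any
invariant Schwartz weight $w$, tends to $w(0)$.

Our theorems concern the leading order and smooth cutoffs. We claim nothing
about subleading terms or about the sharp cutoff of \cite{PR}. For the
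latter, Barrett and Naish-Guzman report numerical evidence of divergence on
Bing's house \cite{BNG}. With a Schwartz weight the state sum of that
contractible complex converges, by Proposition~\ref{pro:simple}.

For non-compact groups, such as those of Lorentzian 3d gravity, we have
treated the integral (\ref{Z}) locally on the space of flat connections. An
analogue of Lemma~\ref{lem:spin} in terms of unitary representations
remains to be worked out.

Finally, the measure $\mu$ lives on the obstruction spaces $H^2(\rho)$ and
is independent of the equations chosen for $R$. In this respect it
resembles the intrinsic normal cone of Behrend and Fantechi \cite{BF}. It
would be interesting to know whether $\Gamma_M$ also governs the
Turaev-Viro sum when the level and the spin cutoff tend to infinity
together.

\end{document}
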